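\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\counterwithin{equation}{section}

\title{The positive fraction Erd\H os-Szekeres theorem by patience sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suk and Zeng proved that among any $n>(k-1)^2$ distinct real numbers, listed in any order, one can find $k$ blocks of $\Omega(n/k^2)$ entries each that lie in increasing or in decreasing position. We give a short proof of their theorem from first principles. It is a single greedy pass through the sequence, in which the entries are dealt onto $k$ piles and a full pile is split at its median. The proof gives blocks of size at least $n/(5k^2)$ and finds them in $O(n\log (k+1))$ time. This improves the earlier running time of $O(n^2\log n)$ and answers a question of Suk and Zeng.
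\end{abstract}

\section{Introduction}\label{sec:intro}

By a 1935 theorem of Erd\H os and Szekeres \cite{es35}, a list of more than $(k-1)^2$ distinct real numbers has a monotone subsequence with $k$ terms. Many proofs are known, and several of them are collected in Steele's survey \cite{St}.

This note concerns the version of the theorem in which each of the $k$ terms is replaced by a large set of entries. Cut a sequence of $ks$ distinct real numbers into $k$ consecutive \emph{blocks} of $s$ entries each. The sequence is \emph{block-increasing} (resp. \emph{block-decreasing}) of \emph{depth} $k$ and \emph{block-size} $s$ if choosing one entry from each block always gives an increasing (resp. decreasing) sequence. In either case it is \emph{block-monotone}. Suk and Zeng \cite{SZ} introduced this notion and proved the following, an analogue of the theorem of B\'ar\'any and Valtr \cite{BV} on points in convex position.

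\begin{theorem}[Suk and Zeng \cite{SZ}]\label{sz}
If $k\geq 1$ and $n>(k-1)^2$, then any sequence of $n$ distinct real numbers has a block-monotone subsequence of depth $k$ and block-size $\Omega(n/k^2)$, and one can be found in $O(n^2\log n)$ time.
\end{theorem}

\noindent Their proof, the only one we are aware of, goes through a Ramsey theorem for edge-colored ordered graphs. They label each entry by the depths of the longest block-monotone paths ending there and pass to a popular label. Within that label class, they use the classical theorem to count monotone triples, and then average to extend one of the paths. Small values of $n$ are treated separately. The algorithm is a further argument, based on dynamic programming and orthogonal range counting. They state the block-size $n/(40k)^2$, and they ask whether the running time can be made almost linear in $n$ for all $k$ \cite[Section~5]{SZ}.

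We prove both assertions of Theorem~\ref{sz} with one greedy procedure, which also answers this question.

\begin{theorem}\label{main}
If $k\geq 1$ and $n>(k-1)^2$, then any sequence of $n$ distinct real numbers has a block-monotone subsequence of depth $k$ and block-size $s\geq n/(5k^2)$, and one can be found in $O(n\log(k+1))$ time.
\end{theorem}

\noindent The existence proof uses no auxiliary results, not even the Erd\H os-Szekeres theorem, which it recovers as the case of block-size one. The running time uses binary search and the fact that the median of $N$ numbers can be found in $O(N)$ time \cite{BFPRT}. Sorting could be used in place of the latter, giving $O(n\log n)$ time.

Section~\ref{sec:main_proof} contains the proof of Theorem~\ref{main}, and Section~\ref{sec:remarks} closes with a few comments.

\section{A positive fraction version of patience sorting}\label{sec:main_proof}

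In \emph{patience sorting}, the entries of a sequence are dealt in order, each onto the first pile whose top entry is larger, or onto a new pile if there is no such pile. Every pile is decreasing, and an entry on the $k$-th pile ends an increasing subsequence of length $k$. This is Hammersley's proof of the Erd\H os-Szekeres theorem \cite{Ha,St}. See \cite{AD} for the history of the procedure and \cite{Fr} for its implementation by binary search.

We modify it by letting a pile collect $2s-1$ entries and then splitting it at the median, much as one splits a full node of a B-tree \cite{BM}. The lower half extends a block-increasing sequence running across the piles. The upper half extends a block-decreasing sequence belonging to that pile.

\begin{definition}
For nonempty sets $X$ and $Y$ of entries of a sequence, we write $X\nearrow Y$ (resp. $X\searrow Y$) if each entry of $X$ is earlier and smaller (resp. earlier and larger) than each entry of $Y$.
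\end{definition}

\noindent Both relations are transitive. So a block-monotone subsequence of depth $k$ and block-size $s$ is the same as a chain $X_1\nearrow\dots\nearrow X_k$ or $X_1\searrow\dots\searrow X_k$ of $s$-element sets. We obtain Theorem~\ref{main} from the following statement.

\begin{theorem}\label{piles}
Let $k,s\geq 1$ and $n>(k-1)^2+4k^2(s-1)$ be integers. Then any sequence of $n$ distinct real numbers has a block-monotone subsequence of depth $k$ and block-size $s$.
\end{theorem}

\begin{proof}
Start with $k$ empty piles and with thresholds $t_0=-\infty$ and $t_1=\dots=t_k=+\infty$. Read the sequence from left to right, and put each entry $a$ on the pile $i$ for which $t_{i-1}<a<t_i$. When pile $i$ reaches $2s-1$ entries, \emph{split} it as follows.
\begin{enumerate}
    \item Record its \emph{lower half} (the $s$ smallest entries) and its \emph{upper half} (the $s$ largest entries). The two halves share the median.
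    \item Lower $t_i$ to this median.
    \item Empty pile $i$ and, if $i<k$, also pile $i+1$.
\end{enumerate}
We \emph{win}, and stop, as soon as pile $k$ is split or some pile is split for the $k$-th time.

A split leaves $t_i$ above $t_{i-1}$, so the thresholds stay in nondecreasing order. Every finite threshold is an entry already read, and $t_k=+\infty$ until we win. Hence each new entry has exactly one pile to go to. Since the piles on both sides of a threshold are emptied whenever it moves, we have the following invariant.
\begin{center}
\emph{The entries on pile $i$ lie strictly between $t_{i-1}$ and $t_i$,\\ and they were read after all previous splits of piles $i-1$ and $i$.}
\end{center}

Suppose pile $i$ is about to be split into a lower half $L$ and an upper half $U$. The invariant has two consequences.
\begin{itemize}
    \item If pile $i$ has been split before, let $U'$ be the upper half from its latest split. Then $t_i=\min U'$, so $U'\searrow U$.
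    \item If $i>1$, then $t_{i-1}$ is finite, as it lies below the entries of pile $i$. So pile $i-1$ has been split before. Let $L'$ be the lower half from its latest split. Then $t_{i-1}=\max L'$, so $L'\nearrow L$.
\end{itemize}
Thus $k$ splits of one pile give a chain $U_1\searrow\dots\searrow U_k$. A split of pile $k$, traced back through piles $k-1,\dots,1$, gives a chain $L_1\nearrow\dots\nearrow L_k$. It therefore suffices to show that we win.

If we read all $n$ entries without winning, then pile $k$ is never split and every other pile is split at most $k-1$ times. So there are at most $(k-1)^2$ splits. Each removes at most $(2s-1)+(2s-2)=4s-3$ entries from the piles, and at the end each pile holds at most $2s-2$ entries. Hence
\begin{equation}\label{count}
    n\leq (k-1)^2(4s-3)+k(2s-2)\leq (k-1)^2+4k^2(s-1),
\end{equation}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
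Apply Theorem~\ref{piles} with
\[s=\left\lceil \frac{n-(k-1)^2}{4k^2}\right\rceil\geq 1.\]
Its hypothesis holds by the choice of $s$, and $n\leq (k-1)^2+4k^2s\leq 5k^2s$.

To find the subsequence, run the procedure above. Binary search among the thresholds places each entry in $O(\log(k+1))$ time. A split takes $O(s)$ time by linear-time median selection, and it removes at least $s$ entries from the piles for good, so all splits together take $O(n)$ time. With each split of pile $i$, store its two halves and pointers to the latest earlier splits of piles $i-1$ and $i$, where these exist. Following the pointers back from the winning split lists the $k$ blocks.
\end{proof}

\begin{remark}\label{tight}
Theorem~\ref{piles} is sharp up to a constant factor, by a variant of the construction in \cite[Remark~2.5]{SZ}. For $k\geq 2$, let $N(k,s)$ be the greatest length of a sequence of distinct real numbers with no block-monotone subsequence of depth $k$ and block-size $s$. Concatenate $k-1$ decreasing runs of length $ks-1$, each lying above all the earlier runs. This sequence has no increasing subsequence of length $k$. A block-decreasing subsequence of depth $k$ must lie within one run, and so has fewer than $ks$ entries. Hence $N(k,s)\geq (k-1)(ks-1)$. Combining this with the first inequality in \eqref{count}, and using $4(k-1)^2+2k\leq 4k(k-1)$, we get
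\[k(k-1)(s-1)\;\leq\; N(k,s)-(k-1)^2\;\leq\; 4k(k-1)(s-1).\]
For $s=1$ the two bounds coincide, and our procedure is ordinary patience sorting.
\end{remark}

\section{Final remarks}\label{sec:remarks}

1. Suk and Zeng use Theorem~\ref{sz} to prove a partition theorem and results on mutually avoiding sets and biarc diagrams. Theorem~\ref{main} can serve in its place in those deductions. On the other hand, our thresholds rely on the linear order of the values, so our argument does not give their Ramsey theorem for arbitrary $q$-colorings of pairs \cite[Theorem~2.3]{SZ}.

\medskip

\noindent 2. The two depths need not be equal. If we stop when pile $k$ is split or some pile is split for the $\ell$-th time, the same proof shows that a sequence of more than $(k-1)(\ell-1)(4s-3)+k(2s-2)$ distinct real numbers has a block-increasing subsequence of depth $k$ or a block-decreasing subsequence of depth $\ell$, with block-size $s$.

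\medskip

\noindent 3. By Remark~\ref{tight}, the ratio $N(k,s)/(k^2s)$ lies between $1-o(1)$ and $4+o(1)$ as $k$ and $s$ both tend to infinity. Does it converge, and if so, to what value?

\end{document}
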